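\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\bbP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bz}{\mathbf z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}
\title[Sharp comparison principles]{Sharp comparison principles for stochastic reaction-diffusion equations on metric measure spaces}
\author{Claude}
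\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ and $u'$ solve
\[
\partial_tu=\mathcal L^*u+b(t,x,u)+\sigma(t,x,u)\dot W
\]
on a metric measure space, with Lipschitz coefficients and initial values $f\ge f'$. Fan, Sun and Yang proved that this equation is well posed, and obtained the strong comparison principle under three additional hypotheses. We work under their well-posedness assumptions alone. We show that almost surely $u\ge u'$, with strict inequality exactly where the heat flow of $f-f'$ is positive. Thus strong comparison holds if and only if it holds for the heat equation without noise, which is the case for every symmetric kernel on a connected space. We also prove a log-normal lower-tail bound for the minimum of $u-u'$ over compact subsets of the positivity set, and we find the best constant in it. For a symmetric kernel on a connected space the constant is given by a capacity, which for white noise is the volume of the space.
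\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $(\X,d,m)$ be a metric measure space, and let $\mathcal L$ generate a Feller process on $\X$ with transition densities $G_t(x,y)$. We consider
\begin{equation}\label{eq:spde}
\partial_tu_t(x)=\mathcal L^*u_t(x)+b(t,x,u_t(x))+\sigma(t,x,u_t(x))\dot W(t,x),\qquad u_0=f,
\end{equation}
where the Gaussian noise $\dot W$ is white in time. With $P_t^*f(x)=\int G_t(y,x)f(y)m(\dd y)$, the equation means
\begin{align*}
u_t(x)=P_t^*f(x)&+\int_0^t\!\!\int G_{t-s}(y,x)b(s,y,u_s(y))\,m(\dd y)\dd s\\
&+\int_0^t\!\!\int G_{t-s}(y,x)\sigma(s,y,u_s(y))\,W(\dd s,\dd y).
\end{align*}
The \textbf{comparison principle} asserts that solutions started from $f\ge f'$ almost surely satisfy $u\ge u'$ everywhere. The \textbf{strong comparison principle} asserts that, if also $f\ne f'$, then almost surely $u_t(x)>u_t'(x)$ for all $t>0$ and $x\in\X$. \textbf{Strict positivity} is the same conclusion with $f'$ and $u'$ replaced by $0$.

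Such results begin with Mueller \cite{Mue91} and Shiga \cite{Shi94} on the line. Chen and Kim \cite{CK17} treated fractional Laplacians, and Chen and Huang \cite{CH19} treated colored noise on $\R^n$. The work closest to ours is that of Fan, Sun and Yang \cite{FSY26}, who constructed continuous solutions of \eqref{eq:spde} under (A1)--(A5) below. They proved the comparison principle assuming (E1) and (E2) as well, and the strong comparison principle assuming all of the following \cite[Theorem~1.4]{FSY26}.
\begin{itemize}
\item[(E1)] For every $\delta\in(0,1)$, the covariance norm of $G_\varepsilon(\cdot,x)\one_{\{d(\cdot,x)\ge\delta\}}$ tends to $0$ with $\varepsilon$, uniformly in $x$.
\item[(E2)] The coefficients are continuous in $(x,u)$.
\item[(E3)] (Instant propagation.) For all $x_0$ and $0<r_0<v$, the integral $\int_{d(y,x_0)<r}G_t(y,x)m(\dd y)$ stays bounded away from $0$ as $\varepsilon\downarrow0$, uniformly over $t\in(\varepsilon,2\varepsilon)$, $r\in(r_0,v)$ and $d(x,x_0)<r+v\varepsilon$.
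\end{itemize}
Condition (E3) is what makes Mueller's iteration work. It fails for stable processes of index below one and for lattice random walks. The theorem of \cite{FSY26} is extended in \cite{CNO26} to the parabolic Anderson model (PAM) with measure-valued data on compact manifolds.

The quantitative question is how fast $\bbP(u\le e^{-r})$ decays as $r\to\infty$. For nonlinear equations, Mueller's iteration gives all negative moments \cite{MN08}. For the minimum over a compact subset of $(0,\infty)\times\R^n$, the bound of \cite{CH19} is $\exp(-cr^\vartheta(\log r)^{1+\vartheta})$, where $\vartheta\in(0,1]$ depends on the noise. For the Euclidean PAM at one point, Moreno Flores \cite{MF14} and Hu and L\^e \cite{HL22} obtained $\exp(-cr^2)$. For the white-noise PAM on the line the exact order is $r^{5/2}$, with known constants \cite{CG20,Pu26}. On a circle, a Gaussian tail with rate proportional to the length was predicted for short times in \cite{SMS18}.

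We show that none of (E1)--(E3) is needed. The set $\{u>u'\}$ is deterministic and equals the positivity set of $P_t^*(f-f')$. This gives a necessary and sufficient condition for strong comparison. We then prove the bound $\exp(-cr^2)$ for the minimum of $u-u'$, for all Lipschitz coefficients, and identify the optimal $c$.

The proof does not use Mueller's iteration. We approximate the linear equation for $u-u'$ by a positive splitting scheme, in the spirit of \cite{BCU23}. In our scheme the noise is smoothed by the heat kernel itself, so that the Chapman--Kolmogorov identity controls the error. The scheme is a polymer partition function. We dominate it in convex order by that of a PAM, using a martingale form of Kahane's inequality \cite{Kah85}; related comparisons appear in \cite{CFG96,CK20}. For the PAM we use Talagrand's concentration argument, as in \cite{CH02,MF14,HL22}. The optimal constant comes from applying that argument near several values of the Malliavin derivative of the free energy and averaging.

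Sections~\ref{sec:setup}--\ref{sec:examples} contain the assumptions, results and examples, and Section~\ref{sec:prelim} collects basic estimates. The comparison principle is proved in Section~\ref{sec:weak}, its strong form in Section~\ref{sec:strong}, and the sharp tail estimates in Section~\ref{sec:sharp}. Auxiliary proofs are in the Appendix.

\subsection{Model setups}\label{sec:setup}
The framework is that of \cite[Section~1.2]{FSY26}.

\subsubsection*{The space and the generator}
The metric space $(\X,d)$ is complete, separable and locally compact, and $m$ is a Radon measure of full support. We write $\mathcal C_c^+$ for the non-negative continuous functions with compact support. The Feller process $Y$ has laws $\Pi_x$ and semigroup $P_t\chi(x)=\int G_t(x,y)\chi(y)m(\dd y)$. Here $G$ is finite, non-negative and measurable, and
\begin{equation}\label{eq:CK}
G_{t+s}(x,z)=\int G_t(x,y)G_s(y,z)m(\dd y)\qquad\text{for all }s,t>0,\ x,z\in\X.
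\end{equation}
We set $G_t=0$ for $t\le0$, and $P_0^*=I$.

\subsubsection*{Stochastic basis}
Let $K$ be a (positive) Radon measure on $\X^2$ that is symmetric and non-negative definite. Let $\mathcal H_K$ consist of the Borel functions $\chi$ with $\iint|\chi(x)\chi(y)|K(\dd x,\dd y)<\infty$, and put $\langle\chi,\chi'\rangle_K=\iint\chi(x)\chi'(y)K(\dd x,\dd y)$. The associated Hilbert space $\tilde{\mathcal H}_K$ is separable. The noise $W$ is a generalized $(\mathscr F_t)$-Wiener process on $\tilde{\mathcal H}_K$ with bounded covariance operator $Q$. Thus $\int_0^t\!\int\Phi_s(y)W(\dd s,\dd y)$ has quadratic variation $\int_0^t\langle Q\Phi_s,\Phi_s\rangle_K\dd s$. Space-time white noise is the case $Q=I$ and $\|\cdot\|_K=\|\cdot\|_{L^2(m)}$. The norm of $L^p(\Omega)$ is written $\|\cdot\|_p$.

\subsubsection*{Standing assumptions}
Fix a continuous weight $h\ge1$. Let $\mathcal C^{\rm tem}$ be the space of continuous $f$ for which all the norms $\sup h^{-\lambda}|f|$, $\lambda>0$, are finite, with the topology they generate. We always assume the following.
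\begin{itemize}
\item[(A1)] For each $R\ge1$ there are $C,\mathfrak b$ such that, for $\varepsilon\le1$, every ball of radius $R$ is covered by $C\varepsilon^{-\mathfrak b}$ balls of radius $\varepsilon$. Moreover $h(y)\le Ch(x)$ when $d(x,y)\le1$, and $\sum_nh(x_n)^{-\lambda_0}<\infty$ for some $\lambda_0>0$ and the centers $x_n$ of some cover of $\X$ by unit balls.
\item[(A2)] For $f\in\mathcal C^{\rm tem}$, the map $t\mapsto P_t^*f$ is continuous from $[0,\infty)$ to $\mathcal C^{\rm tem}$.
\item[(A3)] There are $\beta\in[0,1)$ and $\xi_1,\xi_2>0$ such that, for $t,t'\in(0,1]$ and $d(x,x')\le1$,
\[
\|G_t(\cdot,x)-G_{t'}(\cdot,x')\|_{L^1}\le C(t\wedge t')^{-\beta}\big(|t-t'|^{\xi_1}+d(x,x')^{\xi_2}\big).
\]
\item[(A4)] There is $\alpha\in(0,1)$ such that, for $\lambda\in[0,1]$, $t\in(0,1]$ and $x\in\X$,
\[
\|G_t(\cdot,x)h^\lambda\|_{L^1}\le C_\lambda h(x)^\lambda,\qquad \|G_t(\cdot,x)h^\lambda\|_K^2\le C_\lambda t^{-\alpha}h(x)^{2\lambda}.
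\]
\item[(A5)] The coefficients are predictable. They are Lipschitz and of linear growth in $u$, uniformly in $\omega$, $x$ and bounded $t$.
\end{itemize}
These are the hypotheses of \cite[Theorem~1.3]{FSY26}. By that theorem, for $f\in\mathcal C^{\rm tem}$ equation \eqref{eq:spde} has a unique adapted solution with continuous paths in $\mathcal C^{\rm tem}$. By \cite[Corollary~3.8]{FSY26},
\begin{equation}\label{eq:moments}
\sup_{t\le T,\,x\in\X}h(x)^{-\lambda}\|u_t(x)\|_p<\infty\qquad(T>0,\ p\ge2,\ 0<\lambda\le1).
\end{equation}

\subsection{Main results}
Let $u$ and $u'$ solve \eqref{eq:spde} with the same $\sigma$ and $W$, with drifts $b\ge b'$, and with initial values $f\ge f'$ in $\mathcal C^{\rm tem}$. Put
\[
g=(f-f')\wedge1,\qquad \OO=\{(t,x)\in(0,\infty)\times\X:\ P_t^*g(x)>0\}.
\]
The set $\OO$ is open, and it is also the positivity set of $P_t^*(f-f')$.

\begin{thm}\label{thm:main}
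Assume \textup{(A1)--(A5)}.
\begin{enumerate}
\item \textup{(Comparison.)} Almost surely, $u_t(x)\ge u'_t(x)$ for all $t\ge0$ and $x\in\X$.
\item \textup{(Positivity set.)} Almost surely, $u>u'$ everywhere on $\OO$. If $b=b'$, then almost surely $\{(t,x):t>0,\ u_t(x)>u'_t(x)\}=\OO$.
\item \textup{(Lower tail.)} For every compact $\cS\subset\OO$ there are $C,c>0$ such that $\bbP(\min_\cS(u-u')\le e^{-r})\le Ce^{-cr^2}$ for all $r\ge0$.
\end{enumerate}
\end{thm}

The strong comparison principle for the heat equation itself is the statement
\begin{itemize}
\item[(P)] $P_t^*\chi(x)>0$ for all $t>0$, $x\in\X$ and $\chi\in\mathcal C_c^+\setminus\{0\}$.
\end{itemize}

\begin{corollary}\label{cor:iff}
For any given coefficients satisfying \textup{(A5)}, the strong comparison principle holds for \eqref{eq:spde} if and only if \textup{(P)} holds. If \textup{(P)} holds, $b(\cdot,\cdot,0)\ge0$ and $\sigma(\cdot,\cdot,0)=0$, then strict positivity holds.
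\end{corollary}

To describe the best constant in part (3), we replace the noise by a deterministic potential. For $\gamma\in L^2(\R_+;\tilde{\mathcal H}_K)$, let $w^\gamma$ solve
\begin{equation}\label{eq:w}
w^\gamma(t,x)=P_t^*g(x)-\int_0^t\big\langle\gamma_s,\,G_{t-s}(\cdot,x)w^\gamma(s,\cdot)\big\rangle_K\dd s .
\end{equation}
For $(t,x)\in\OO$ define, with $\inf\emptyset=\infty$,
\[
U^\gamma(t,x)=-\lim_{\theta\to\infty}\frac{\log w^{\theta\gamma}(t,x)}{\theta},\qquad
\Mod(t,x)=\inf\Big\{\int_0^t\|\gamma_s\|_K^2\dd s:\ U^\gamma(t,x)\ge1\Big\}.
\]
Lemma~\ref{lem:det} shows that these quantities are well defined. For white noise and bounded $\gamma$, $U^\gamma(t,x)$ is the essential infimum of $\int_0^t\gamma_s(Y_s)\dd s$ over the paths from $\{g>0\}$ to $(t,x)$. So $\Mod$ is a parabolic analogue of the modulus of a path family \cite{Fug57}.

\begin{thm}\label{thm:sharp}
Let $\cS\subset\OO\cap((0,T]\times\X)$ be compact. Let $L$ be a Lipschitz constant of $\sigma$ on $[0,T]$, and let $\Lambda>0$ satisfy $\Lambda^2\ge L^2\|Q\|$. Then
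\begin{equation}\label{eq:sharp}
\limsup_{r\to\infty}\frac1{r^2}\log\bbP\Big(\min_\cS(u-u')\le e^{-r}\Big)\le-\frac{\inf_\cS\Mod}{2\Lambda^2}.
\end{equation}
If $Q=I$, $\sigma(t,x,u)=\Lambda u$, $b=b'=0$, $f'=0$ and $f$ is bounded, then the limit exists and equals the right-hand side.
\end{thm}

In most cases the modulus depends neither on $\mathcal L$ nor on the initial values. Define the capacity
\[
\Capa=\sup\Big\{\|\psi\|_K^{-2}:\ \psi\in\mathcal C_c^+,\ \int\psi\,\dd m=1\Big\}\in(0,\infty],
\]
and consider the following weak Gaussian lower bound.
\begin{itemize}
\item[(V)] For every compact $E\subset\X$ and $\eta>0$ there is $M$ such that $\int_{A'}P_\delta^*\one_A\,\dd m\ge e^{-M/\delta}$ for all $\delta\in(0,1]$ and all Borel $A,A'\subset E$ of measure at least $\eta$.
\end{itemize}

\begin{thm}\label{thm:cap}
For every $(t,x)\in\OO$ one has $\Mod(t,x)\le\Capa/t$. Under \textup{(V)}, condition \textup{(P)} holds and $\Mod(t,x)=\Capa/t$.
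\end{thm}

\begin{remark}
The constant in \eqref{eq:sharp} is optimal over the class of equations with $L^2\|Q\|\le\Lambda^2$, for every admissible space, kernel and measure $K$. We do not claim equality for each individual nonlinear $\sigma$. When $\inf_\cS\Mod=\infty$, the tail is lighter than every log-normal tail, and we do not determine its order.
\end{remark}

\subsection{Examples}\label{sec:examples}
\subsubsection{Symmetric kernels}
In the symmetric case no heat kernel lower bound has to be checked.

\begin{prop}\label{prop:sym}
Suppose $G_t(x,y)=G_t(y,x)$. Then \textup{(P)} implies \textup{(V)}, and \textup{(P)} holds if $\X$ is connected.
\end{prop}

\begin{example}
For white noise, $\Capa=m(\X)$: one inequality is Cauchy--Schwarz, and the other follows by normalizing cutoff functions. Let the kernel be symmetric and $\X$ connected. Then the solution of $\partial_tu=\mathcal Lu+\Lambda u\dot W$ with bounded $f\ge0$, $f\ne0$, satisfies
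\[
\lim_{r\to\infty}\frac1{r^2}\log\bbP\Big(\min_{x\in E}u_t(x)\le e^{-r}\Big)=-\frac{m(\X)}{2\Lambda^2t}
\]
for every non-empty compact $E$. This applies to circles, finite metric graphs and the Sierpi\'nski gasket. The limit involves neither the Hausdorff dimension nor the walk dimension.
\end{example}

\subsubsection{Kernels without instant propagation}
In the next two examples $0<\mathfrak a<1$, $K=e^{-|x-y|^2}\dd x\,\dd y$ and $h(x)=(1+|x|)^{\mathfrak a/2}$. Condition (A1) is clear. Condition (A4) holds since $\|\cdot\|_K\le\|\cdot\|_{L^1}$ and $\mathfrak a$-stable laws have moments of order $\mathfrak a/2$. Condition (A2) follows by approximation with compactly supported functions. Finally, by scaling, the left side of (A3) is at most $C\min\{1,(t\wedge t')^{-1/\mathfrak a}(|t-t'|+|x-x'|)\}$, which suffices.

\begin{example}
Let $\mathcal L=-(-\Delta)^{\mathfrak a/2}$ on $\R^n$. At distance of order $\varepsilon$ from the ball, the integral in (E3) is $O(\varepsilon^{1-\mathfrak a})$, so (E3) fails. Strong comparison holds by Corollary~\ref{cor:iff}.
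\end{example}

\begin{example}
On $\R$, let $Y_t-Y_0-t$ be an $\mathfrak a$-stable subordinator. Suppose $b=b'$ and that $x_0=\inf\{f>f'\}$ is finite. Then almost surely, for $t>0$, we have $u_t(x)>u_t'(x)$ if and only if $x>x_0+t$. Here $\Capa=\infty$. However $\Mod(t,x)<\infty$, because the paths from $\{g>0\}$ to $(t,x)$ stay in $[x_0,x]$, so that a large multiple of $\gamma_s=\one_{[0,1]}$, $s\le t$, is admissible. Hence (V) cannot be dropped from Theorem~\ref{thm:cap}.
\end{example}

\section{Preliminaries}\label{sec:prelim}
Fix $T>0$. From now on all times lie in $[0,T]$, and constants may depend on $T$. Put $\|\chi\|_*=\|\chi\|_{L^1}+\|\,|\chi|\,\|_K$. Since $K$ is a positive measure, $|\chi|\le\chi'$ implies $\|\chi\|_K\le\|\chi'\|_K$. For the same reason, dominated convergence, Fatou's lemma and Minkowski's integral inequality apply to $\|\cdot\|_*$.

By \cite[Lemmas~2.3 and~2.4]{FSY26} there are $C_0\ge1$ and $\xi>0$ such that, for $\lambda\in\{0,1\}$, $t,t'>0$ and $\varrho:=|t-t'|+d(x,x')\le1$,
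\begin{gather}
\|G_t(\cdot,x)h^\lambda\|_{L^1}\le C_0h(x)^\lambda,\qquad\|G_t(\cdot,x)h^\lambda\|_*^2\le C_0t^{-\alpha}h(x)^{2\lambda},\label{eq:size}\\
\|G_t(\cdot,x)-G_{t'}(\cdot,x')\|_{L^1}\le C_0(t\wedge t')^{-\beta}\varrho^\xi,\label{eq:L1}\\
\int_0^T\|\Gamma_s\|_{L^1}\dd s+\Big(\int_0^T\|\Gamma_s\|_K^2\dd s\Big)^{1/2}\le C_0\varrho^\xi,\label{eq:incr}
\end{gather}
where $\Gamma_s=|G_{t-s}(\cdot,x)-G_{t'-s}(\cdot,x')|$. Minkowski's inequality and \eqref{eq:size} give
\begin{equation}\label{eq:smooth}
\|P_t\chi\|_*\le Ct^{-\alpha/2}\|\chi\|_{L^1}.
\end{equation}

Let $a,\tilde a$ be bounded predictable fields with $|a|\le L$, and write
\[
N(\dd s,\dd y)=a(s,y)W(\dd s,\dd y)+\tilde a(s,y)\,\dd s\,m(\dd y).
\]
The Burkholder--Davis--Gundy inequality holds with constant $2\sqrt p$ for $p\ge2$ \cite{CK91}. Hence, for predictable $\Phi$ and $\varphi_s(y)=\|\Phi(s,y)\|_p$,
\begin{equation}\label{eq:BDG}
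\Big\|\iint\Phi\,\dd N\Big\|_p\le C\!\int\|\varphi_s\|_{L^1}\dd s+C\Big(p\!\int\|\varphi_s\|_K^2\dd s\Big)^{1/2}\le C'\Big(p\!\int\|\varphi_s\|_*^2\dd s\Big)^{1/2}.
\end{equation}
For a Borel function $\chi$ and a predictable field $q$, consider the linear equation with \emph{data} $(\chi,q)$,
\begin{equation}\label{eq:lin}
v(t,x)=P_t^*\chi(x)+\int_0^tP_{t-s}^*q_s(x)\dd s+\int_0^t\!\!\int G_{t-s}(y,x)v(s,y)N(\dd s,\dd y).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $p\ge2$, $\lambda\in\{0,1\}$, and $|\chi(x)|+\|q_t(x)\|_p\le Mh(x)^\lambda$ for all $t,x$. Then \eqref{eq:lin} has a predictable solution with
\[
\|v(t,x)\|_p\le M\exp(Cp^{1/(1-\alpha)})\,h(x)^\lambda.
\]
It is unique, up to modification, among solutions with $\sup h^{-1}\|v\|_2<\infty$. If $|\chi|\le1$, $q=0$ and $t_0>0$, then
\begin{equation}\label{eq:holder}
\|v(t,x)-v(t',x')\|_p\le\exp(C_{t_0}p^{1/(1-\alpha)})\,\varrho^\xi\qquad(t,t'\ge t_0,\ \varrho\le1).
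\end{equation}
The constants $C$ and $C_{t_0}$ do not depend on $p$ or $M$.
\end{lemma}

We use Gronwall's lemma in the following form: if $e\ge0$ is bounded and $e(r)\le\kappa+C\int_0^r(r-s)^{-\alpha}e(s)\dd s$ for all $r$, then $e\le C'\kappa$.

\section{Proof of the comparison principle}\label{sec:weak}
The following observation takes the place of (E1).

\begin{lemma}\label{lem:local}
For all $r,\rho>0$ and $x,y\in\X$,
\[
\lim_{\varepsilon\downarrow0}\int_{d(z,y)\ge\rho}G_\varepsilon(y,z)G_{r-\varepsilon}(z,x)m(\dd z)=0 .
\]
\end{lemma}
\begin{proof}
For $\varepsilon<r/2$, by \eqref{eq:CK} and the Markov property, the integral equals $\Pi_y[\one_{\{d(Y_\varepsilon,y)\ge\rho\}}G_{r/2}(Y_{r/2},x)]$. The variable $G_{r/2}(Y_{r/2},x)$ has finite mean $G_r(y,x)$, and $Y_\varepsilon\to y$ in probability. Dominated convergence applies.
\end{proof}

Let $\chi\ge0$ and $q\ge0$ be bounded, and fix $t\in(0,T]$. For $n\ge1$ put $\delta=t/n$ and $t_k=k\delta$, and write $\bar s=t_k$ for $s\in(t_{k-1},t_k]$. Let $\mathcal E_k(s,z)>0$ be the stochastic exponential of the continuous semimartingale
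\[
s\longmapsto\int_{t_{k-1}}^s\!\int G_{t_k-r}(y,z)N(\dd r,\dd y),\qquad s\in[t_{k-1},t_k].
\]
We take versions that depend measurably on $z$ \cite{SY78}. By \eqref{eq:size}, this semimartingale has quadratic variation at most $C\delta^{1-\alpha}$, and its drift has total variation at most $C\delta$. Therefore
\begin{equation}\label{eq:E-1}
\E\big[(\mathcal E_k(s,z)-1)^2\mid\mathscr F_{t_{k-1}}\big]\le C\delta^{1-\alpha}.
\end{equation}
Define $\mathscr F_{t_{k-1}}$-measurable fields $V_k\ge0$ by
\begin{equation}\label{eq:scheme}
V_1=P_\delta^*\chi,\qquad V_{k+1}=P_\delta^*\big[\mathcal E_k(t_k,\cdot)V_k\big]+\int_{t_{k-1}}^{t_k}P^*_{t_{k+1}-s}q_s\,\dd s,
\end{equation}
and put $v_n(s,z)=\mathcal E_k(s,z)V_k(z)\ge0$ for $s\in(t_{k-1},t_k]$.

\begin{prop}\label{prop:conv}
Let $v$ solve \eqref{eq:lin}. Then $v_n(t,x)\to v(t,x)$ in $L^2(\Omega)$ for every $x$.
\end{prop}
\begin{proof}
\emph{Step 1.} We derive a mild equation for the scheme. By induction on $k$, $\sup_{s,z}\|v_n(s,z)\|_2<\infty$ for each $n$. The equation of the stochastic exponential gives
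\[
\mathcal E_k(t_k,z)V_k(z)=V_k(z)+\int_{t_{k-1}}^{t_k}\!\int G_{t_k-s}(y,z)v_n(s,z)N(\dd s,\dd y).
\]
Insert this in \eqref{eq:scheme}, apply $P^*_{t_j-t_{k+1}}$, and sum over $k<j$. By the stochastic Fubini theorem,
\begin{equation}\label{eq:duh}
\begin{split}
V_j(x)={}&P_{t_j}^*\chi(x)+\int_0^{t_{j-1}}P^*_{t_j-s}q_s(x)\dd s\\
&+\int_0^{t_{j-1}}\!\!\int\Big[\int G_{\bar s-s}(y,z)G_{t_j-\bar s}(z,x)v_n(s,z)m(\dd z)\Big]N(\dd s,\dd y).
\end{split}
\end{equation}
By \eqref{eq:CK}, the bracket has $L^2(\Omega)$ norm at most $G_{t_j-s}(y,x)\sup_z\|v_n(s,z)\|_2$. So \eqref{eq:size}, \eqref{eq:BDG}, \eqref{eq:E-1} and Gronwall's lemma give $\sup_{n,s,z}\|v_n(s,z)\|_2<\infty$. Consequently
\[
e(r)=\sup_{0<s\le r}\ \sup_{x\in\X}\ \limsup_{n\to\infty,\ x'\to x}\|v_n(s,x')-v(s,x)\|_2
\]
is bounded and non-decreasing on $(0,t]$; here $x'=x$ is allowed. It suffices to prove $e=0$.

\emph{Step 2.} We remove the negligible terms. Fix $r\in(0,t]$, $x\in\X$ and $\eta\in(0,r)$. Let $t_j=\bar r$ and $\delta<\eta/2$, and let $n\to\infty$, $x'\to x$. By \eqref{eq:E-1} we may replace $v_n(r,x')$ by $V_j(x')$. By \eqref{eq:L1} and \eqref{eq:incr}, the first two terms of \eqref{eq:duh} for $V_j(x')$ converge to those of \eqref{eq:lin} for $v(r,x)$. In both $N$-integrals, the times $s>r-\eta$ contribute at most $C\eta^{(1-\alpha)/2}$ in $L^2(\Omega)$.

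Put $\Delta=|G_{t_j-r+\eta/2}(\cdot,x')-G_{\eta/2}(\cdot,x)|$, so that $\|\Delta\|_{L^1}\to0$. For $s\le r-\eta$, \eqref{eq:CK} gives
\[
\int G_{\bar s-s}(y,z)\big|G_{t_j-\bar s}(z,x')-G_{r-\bar s}(z,x)\big|m(\dd z)\le P_{r-s-\eta/2}\Delta(y).
\]
By \eqref{eq:smooth}, the right side has $\|\cdot\|_*$ norm at most $C\eta^{-\alpha/2}\|\Delta\|_{L^1}$. We may therefore replace $G_{t_j-\bar s}(z,x')$ by $G_{r-\bar s}(z,x)$.

\emph{Step 3.} By \eqref{eq:CK} and \eqref{eq:BDG}, what remains of $v_n(r,x')-v(r,x)$ has second moment at most $C\int_0^{r-\eta}\|H_n(s,\cdot)\|_*^2\dd s$, where
\[
H_n(s,y)=\int G_{\bar s-s}(y,z)G_{r-\bar s}(z,x)\,\|v_n(s,z)-v(s,y)\|_2\,m(\dd z)\le CG_{r-s}(y,x).
\]
If $s/t$ is irrational, then $0<\bar s-s\to0$. Split the integral according to whether $d(z,y)<\rho$, use Lemma~\ref{lem:local}, and let $\rho\downarrow0$. This gives
\[
\limsup_nH_n(s,y)\le e(s)G_{r-s}(y,x)\qquad\text{for every }y.
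\]
Now apply the reverse Fatou lemma and let $\eta\downarrow0$:
\[
\limsup_{n\to\infty,\ x'\to x}\|v_n(r,x')-v(r,x)\|_2^2\le C\int_0^r(r-s)^{-\alpha}e(s)^2\dd s .
\]
The right side is non-decreasing in $r$, so it also bounds $e(r)^2$. Gronwall's lemma gives $e=0$.
\end{proof}

\begin{corollary}\label{cor:pos}
For bounded $\chi,q\ge0$, one has $v(t,x)\ge0$ almost surely. Suppose $q=0$, and let $v^\circ$ be the solution with $\tilde a$ replaced by $0$. Then $e^{-C}v^\circ(t,x)\le v(t,x)\le e^Cv^\circ(t,x)$ almost surely, and $\E v^\circ(t,x)=P_t^*\chi(x)$.
\end{corollary}
\begin{proof}
The scheme is non-negative. Removing $\tilde a$ changes each $\mathcal E_k$ by a factor between $e^{-C\delta}$ and $e^{C\delta}$. Now use Proposition~\ref{prop:conv}. The mean is read from \eqref{eq:lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Set
\[
a=\frac{\sigma(u)-\sigma(u')}{u-u'},\qquad\tilde a=\frac{b(u)-b(u')}{u-u'},\qquad q=b(u')-b'(u')\ge0,
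\]
with $a=\tilde a=0$ where $u=u'$. Then $u-u'$ solves \eqref{eq:lin} with data $(f-f',q)$. Keep $a$ and $\tilde a$ fixed, and for $M\ge1$ let $v^{(M)}$ be the solution with data $((f-f')\wedge M,q\wedge M)$. Use $z-z\wedge M\le z^2/M$, together with \eqref{eq:moments} for $p=4$ and $\lambda=1/2$. By Lemma~\ref{lem:lin} and linearity,
\begin{equation}\label{eq:trunc}
\|(u-u')_t(x)-v^{(M)}(t,x)\|_2\le Ch(x)/M .
\end{equation}
The data of $v^{(M)}$ dominate $(g,0)$. From now on, $v^\circ$ denotes the solution with data $(g,0)$, this field $a$, and $\tilde a=0$. Linearity and Corollary~\ref{cor:pos} give, for each $(t,x)$,
\begin{equation}\label{eq:reduce}
u_t(x)-u_t'(x)\ge e^{-C}v^\circ(t,x)\ge0\qquad\text{almost surely.}
\end{equation}
Since $u-u'$ is continuous and $T$ is arbitrary, the claim follows.
\end{proof}

\section{Proof of the strong comparison principle and strict positivity}\label{sec:strong}

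\subsection{Domination by the parabolic Anderson model}
Let $\HH=L^2([0,T];\tilde{\mathcal H}_K)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. On an auxiliary probability space, let $B$ be a cylindrical Wiener process on $\tilde{\mathcal H}_K$, viewed also as an isonormal process on $\HH$. For $\Lambda>0$ and bounded Borel $\chi\ge0$, let $Z$ solve \eqref{eq:lin} with $N=\Lambda B$ and data $(\chi,0)$. Unless stated otherwise, $\chi=g$ and $\Lambda$ is as in Theorem~\ref{thm:sharp}.

Fix $(t,x)$. For $\bz=(z_1,\dots,z_n)$, let $\phi_\bz(s)=G_{t_k-s}(\cdot,z_k)$ for $s\in(t_{k-1},t_k]$, and $\phi_\bz(s)=0$ for $s>t$. For fixed $n$, the vectors $\phi_\bz$ are bounded in $\HH$. The measure
\[
\nu_n(\dd\bz)=P_\delta^*\chi(z_1)\prod_{k=1}^{n-1}G_\delta(z_k,z_{k+1})\;m(\dd z_1)\cdots m(\dd z_{n-1})\,\delta_x(\dd z_n)
\]
has total mass $\mu:=P_t^*\chi(x)$. Iterating \eqref{eq:scheme}, we find that the schemes for $v^\circ(t,x)$ and $Z(t,x)$ are
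\begin{equation}\label{eq:polymer}
v_n^\circ=\int e^{M_t^\bz-\frac12[M^\bz]_t}\nu_n(\dd\bz),\qquad Z_n=\int e^{\Lambda B(\phi_\bz)-\frac12\Lambda^2\|\phi_\bz\|^2}\nu_n(\dd\bz),
\end{equation}
where $M_s^\bz=\int_0^s\!\int a\,\phi_\bz\,\dd W$. In particular,
\begin{equation}\label{eq:second}
\E Z_n^2=\iint e^{\Lambda^2\langle\phi_\bz,\phi_{\bz'}\rangle}\nu_n(\dd\bz)\nu_n(\dd\bz').
\end{equation}

\begin{lemma}\label{lem:kahane}
Let $\phi_1,\dots,\phi_J\in\HH$ be non-negative functions that vanish after time $t$. Let $M^i=\iint a\phi_i\,\dd W$ and $c_i>0$. For every non-negative convex Lipschitz function $\Phi$,
\[
\E\,\Phi\Big(\sum_ic_ie^{M^i_t-\frac12[M^i]_t}\Big)\le\E\,\Phi\Big(\sum_ic_ie^{\Lambda B(\phi_i)-\frac12\Lambda^2\|\phi_i\|^2}\Big).
\]
\end{lemma}

\begin{prop}\label{prop:dom}
For all $(t,x)\in\OO$ and $\varepsilon>0$, $\bbP(v^\circ(t,x)\le\varepsilon)\le2\,\bbP(Z(t,x)\le2\varepsilon)$.
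\end{prop}
\begin{proof}
In \eqref{eq:polymer}, replace $\nu_n$ by $\mu$ times the empirical measure of $J$ independent samples from $\nu_n/\mu$. Both $L^2$ errors are $O(J^{-1/2})$. Apply Lemma~\ref{lem:kahane} conditionally on the samples, and let $J\to\infty$ and then $n\to\infty$. This gives $\E\Phi(v^\circ(t,x))\le\E\Phi(Z(t,x))$. Take $\Phi(z)=(2\varepsilon-z)^+$ and use $Z\ge0$.
\end{proof}

\subsection{Concentration}
Let $D$ be the Malliavin derivative with respect to $B$, with domain $\mathbb D^{1,2}$. Recall that $\E\|DF\|^2=\sum_jj\|\mathcal J_jF\|_2^2$, where $\mathcal J_j$ is the projection on the $j$-th chaos \cite{Nua06}. Apply \eqref{eq:second}, Proposition~\ref{prop:conv} and Lemma~\ref{lem:lin} with $\sqrt2\Lambda$ in place of $\Lambda$. We obtain a constant $C_1$, independent of $(t,x)$, with
\begin{equation}\label{eq:C1}
\lim_n\iint e^{2\Lambda^2\langle\phi_\bz,\phi_{\bz'}\rangle}\nu_n(\dd\bz)\nu_n(\dd\bz')\le C_1 .
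\end{equation}

\begin{lemma}\label{lem:D12}
The map $(t,x)\mapsto Z(t,x)$ is continuous from $(0,T]\times\X$ to $\mathbb D^{1,2}$, and $Z_n\to Z(t,x)$ in $\mathbb D^{1,2}$.
\end{lemma}
\begin{proof}
The double integral in \eqref{eq:C1} equals $\sum_j2^j\|\mathcal J_jZ_n\|_2^2$. By Fatou's lemma, $\sum_j2^j\|\mathcal J_jZ(t,x)\|_2^2\le C_1$. On a family where this sum is bounded, $L^2$ convergence implies $\mathbb D^{1,2}$ convergence. Now use \eqref{eq:holder} and Proposition~\ref{prop:conv}.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $(t,x)\in\OO$ and $Z=Z(t,x)$. For $\gamma\in\HH$, $\kappa\in\R$ and $\eta,r>0$,
\[
\bbP\big(Z>e^{B(\gamma)-\kappa},\ \|DZ-Z\gamma\|<\eta Z\big)\;\bbP\big(Z<e^{B(\gamma)-\kappa-r}\big)\le e^{-r^2/(4\eta^2)}.
\]
\end{lemma}
\begin{proof}
First let $Z$ be a finite sum $\sum c_ie^{\Lambda B(\phi_i)}$ with $c_i>0$. Then $F=\log Z-B(\gamma)$ is a smooth convex function of a standard Gaussian vector, with gradient $DZ/Z-\gamma$. The two events are $A=\{F>-\kappa,\ |\nabla F|<\eta\}$ and $A'=\{F<-\kappa-r\}$. Since $F$ lies above its tangent planes, $\operatorname{dist}(A,A')\ge r/\eta$. The claim then follows from the Gaussian inequality $\E\exp(\operatorname{dist}(\cdot,A)^2/4)\le1/\bbP(A)$ of \cite{Mau91}.

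Both events are given by strict inequalities in $(Z,DZ,B(\gamma))$, so the bound passes to limits in $\mathbb D^{1,2}$. By the law of large numbers in that Hilbert space, $Z_n$ is a limit of finite sums as above. Lemma~\ref{lem:D12} completes the proof.
\end{proof}

\begin{prop}\label{prop:point}
If $\mu=P_t^*g(x)>0$, then for all $r>0$,
\[
\bbP\Big(Z(t,x)<\frac\mu2e^{-r}\Big)\le\frac{8C_1}{\mu^2}\exp\Big(-\frac{r^2}{4\log(32C_1^2\mu^{-4})}\Big).
\]
\end{prop}
\begin{proof}
Let $\hat\nu_n$ be the random probability measure obtained by weighting $\nu_n$ with the integrand of $Z_n$ and normalizing. Then $\|DZ_n/Z_n\|^2=\iint\Lambda^2\langle\phi_\bz,\phi_{\bz'}\rangle\,\dd\hat\nu_n\dd\hat\nu_n$. By Jensen's inequality,
\[
\E\big[Z_n^2e^{\|DZ_n/Z_n\|^2}\big]\le\E\Big[Z_n^2\iint e^{\Lambda^2\langle\phi_\bz,\phi_{\bz'}\rangle}\dd\hat\nu_n\dd\hat\nu_n\Big]=\iint e^{2\Lambda^2\langle\phi_\bz,\phi_{\bz'}\rangle}\dd\nu_n\dd\nu_n .
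\]
By Fatou's lemma, $Z=Z(t,x)$ satisfies $\E[Z^2e^{\|DZ/Z\|^2};Z>0]\le C_1$. In particular $\mu^2\le\E Z^2\le C_1$, and the Paley--Zygmund inequality gives $\bbP(Z>\mu/2)\ge\mu^2/(4C_1)$. With $\eta^2=\log(32C_1^2\mu^{-4})$, Markov's inequality gives
\[
\bbP(Z>\mu/2,\ \|DZ\|\ge\eta Z)\le4C_1\mu^{-2}e^{-\eta^2}=\mu^2/(8C_1).
\]
Apply Lemma~\ref{lem:conc} with $\gamma=0$ and $e^{-\kappa}=\mu/2$.
\end{proof}

\subsection{From points to compact sets}
The next estimate loses nothing on the scale $r^2$.

\begin{prop}\label{prop:chain}
For compact $\cS\subset\OO\cap((0,T]\times\X)$,
\[
\limsup_{r\to\infty}r^{-2}\log\bbP\Big(\min_\cS(u-u')\le e^{-r}\Big)\le\limsup_{r\to\infty}r^{-2}\log\sup_{\zeta\in\cS}\bbP\big(Z(\zeta)\le e^{-r}\big).
\]
\end{prop}
\begin{proof}
By (A1), there are $2^{-i}$-nets $\cS_i\subset\cS$ for the metric $\varrho$ with $|\cS_i|\le C2^{i\mathfrak b}$, for some $\mathfrak b$. For $\zeta\in\cS_{i+1}$ let $\pi_i\zeta$ be a nearest point of $\cS_i$, and put
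\[
\Delta_j=\sum_{i\ge j}\max_{\zeta\in\cS_{i+1}}|v^\circ(\zeta)-v^\circ(\pi_i\zeta)|.
\]
By \eqref{eq:holder}, $\|\Delta_j\|_p\le\exp(Cp^{1/(1-\alpha)})2^{-j\xi/2}$ for $p\ge2\vee(2\mathfrak b/\xi)$. The set $\bigcup_{i\ge j}\cS_i$ is countable and dense in $\cS$, and $u-u'$ is continuous. So \eqref{eq:reduce} gives
\[
e^{C}\min_\cS(u-u')\ge\min_{\cS_j}v^\circ-\Delta_j\qquad\text{almost surely.}
\]
By Proposition~\ref{prop:dom},
\[
\bbP\Big(e^C\min_\cS(u-u')\le e^{-r}\Big)\le2|\cS_j|\sup_{\zeta\in\cS}\bbP(Z(\zeta)\le4e^{-r})+\bbP(\Delta_j\ge e^{-r}).
\]
Choose $j=\lceil r^{(3+\alpha)/2}\rceil$ and $p=r^{1-\alpha}$. Then $\log|\cS_j|=o(r^2)$, and for large $r$,
\[
\bbP(\Delta_j\ge e^{-r})\le\big(e^{(C+1)r}2^{-j\xi/2}\big)^p\le\exp(-cr^{(5-\alpha)/2}).
\]
Since $(5-\alpha)/2>2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
On a compact subset of $\OO$, the function $P_t^*g(x)$ is bounded away from $0$. So (3) follows from Propositions~\ref{prop:point} and~\ref{prop:chain}. Since $\OO$ is a countable union of compact sets, almost surely $u>u'$ on $\OO$.

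Now let $b=b'$, so that $q=0$. If $t>0$ and $(t,x)\notin\OO$, then Corollary~\ref{cor:pos} gives $0\le\E v^{(M)}(t,x)\le e^CMP_t^*g(x)=0$. By \eqref{eq:trunc}, $u_t(x)=u'_t(x)$ almost surely. Apply this on a countable dense subset of the complement of $\OO$, and use continuity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Under (P), $\OO=(0,\infty)\times\X$ whenever $f\ne f'$. If (P) fails for $\chi$, take $f=\chi$ and $f'=0$. In both cases Theorem~\ref{thm:main}(2) gives the first claim. For the second, take $f'=0$ and $b'(t,x,u)=b(t,x,u)-b(t,x,0)$, so that $u'=0$.
\end{proof}

\section{Proof of the sharp tail estimates}\label{sec:sharp}

\subsection{The equation with a deterministic potential}
For $\gamma\in\HH$ put $R^\gamma=\exp(-B(\gamma)-\|\gamma\|^2/2)$.

\begin{lemma}\label{lem:det}
Let $\chi\ge0$ be bounded and Borel. Equation \eqref{eq:w}, with $\chi$ in place of $g$, has a unique bounded Borel solution $w^\gamma_\chi$ on $[0,T]\times\X$. It is linear and monotone in $\chi$, and for every $\Lambda>0$,
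\begin{equation}\label{eq:rep}
w_\chi^{\Lambda\gamma}(t,x)=\E[R^\gamma Z(t,x)]=\lim_n\int e^{-\Lambda\langle\gamma,\phi_\bz\rangle}\nu_n(\dd\bz).
\end{equation}
Suppose $t>0$ and $\mu=P_t^*\chi(x)>0$, and put $\Psi_s=\mu^{-1}G_{t-s}(\cdot,x)P_s^*\chi$. Then
\begin{equation}\label{eq:jensen}
w^\gamma_\chi(t,x)\ge\mu e^{-\langle\gamma,\Psi\rangle},
\end{equation}
and $\theta\mapsto\log w_\chi^{\theta\gamma}(t,x)$ is convex. If moreover $\chi\le1$, then
\begin{equation}\label{eq:energy}
\|\Psi\|^2\le Ct^{1-\alpha}\log(2C_0^2/\mu^2).
\end{equation}
In particular, $U^\gamma$ exists on $\OO$ and takes values in $[-\infty,\infty)$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, the supremum $e(t)$ over $[0,t]\times\X$ of the squared difference of two solutions satisfies $e(t)\le C_0\|\gamma\|^2\int_0^t(t-s)^{-\alpha}e(s)\dd s$. This proves uniqueness.

The martingale $R_s$ with terminal value $R^\gamma$ satisfies $\dd R_s=-R_s\langle\gamma_s,\dd B_s\rangle_K$. By It\^o's isometry, the bounded function $\E[R^\gamma Z(t,x)]$ solves the equation with potential $\Lambda\gamma$. The last equality in \eqref{eq:rep} follows from \eqref{eq:polymer} and Proposition~\ref{prop:conv}. It gives linearity, monotonicity and log-convexity.

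In the same way, $\E[B(\gamma)Z(t,x)]=\Lambda\mu\langle\gamma,\Psi\rangle$ and $\E[B(\gamma)Z_n]=\Lambda\langle\gamma,\int\phi_\bz\dd\nu_n\rangle$. Taking the supremum of the difference over $\|\gamma\|\le1$ shows that $\mu^{-1}\int\phi_\bz\dd\nu_n\to\Psi$ in $\HH$. Jensen's inequality in \eqref{eq:rep} now gives \eqref{eq:jensen}, and Jensen's inequality in \eqref{eq:second} gives
\[
\mu^2e^{\Lambda^2\|\Psi\|^2}\le\E Z(t,x)^2\qquad\text{for every }\Lambda>0.
\]
Choose $\Lambda$ so that $\Lambda^2C_0\int_0^ts^{-\alpha}\dd s=1/2$. By It\^o's isometry, the finite number $S=\sup_{s\le t,y}\E Z(s,y)^2$ satisfies $S\le C_0^2+S/2$. This proves \eqref{eq:energy}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\emph{Step 1.} Fix $\zeta\in\cS$ and write $Z=Z(\zeta)$. By Proposition~\ref{prop:point}, $Z>0$ almost surely. Let $\Sigma\subset\HH$ be the support of the law of $DZ/Z$. Let $\gamma^*$ be the element of least norm in the closed convex hull of $\Sigma$. We claim that
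\begin{equation}\label{eq:dual}
\Mod(\zeta)\le\Lambda^2/\|\gamma^*\|^2 .
\end{equation}
We may assume $\gamma^*\ne0$. By the projection theorem, $\langle DZ,\gamma^*\rangle\ge\|\gamma^*\|^2Z$ almost surely. Let $\varphi(\theta)=\E[R^{\theta\gamma^*}Z]=w^{\theta\Lambda\gamma^*}(\zeta)$. Gaussian integration by parts gives
\[
\varphi'(\theta)=-\E\big[(B(\gamma^*)+\theta\|\gamma^*\|^2)R^{\theta\gamma^*}Z\big]=-\E\big[R^{\theta\gamma^*}\langle DZ,\gamma^*\rangle\big]\le-\|\gamma^*\|^2\varphi(\theta).
\]
Hence $\gamma=\Lambda\gamma^*/\|\gamma^*\|^2$ satisfies $U^\gamma(\zeta)\ge1$, and \eqref{eq:dual} follows.

\emph{Step 2.} We prove the upper bound. Let $\eta\in(0,1)$. Choose $\gamma_1,\dots,\gamma_J\in\Sigma$ and a convex combination $\bar\gamma$ of them with $\|\bar\gamma\|\le\|\gamma^*\|+\eta$. For large $\kappa$, each of the events
\[
\big\{Z(\zeta')>e^{B(\gamma_i)-\kappa},\ \|DZ(\zeta')-Z(\zeta')\gamma_i\|<\eta Z(\zeta')\big\},\qquad i\le J,
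\]
has positive probability at $\zeta'=\zeta$. By Lemma~\ref{lem:D12}, these probabilities are lower semicontinuous in $\zeta'$. They therefore exceed some $c_0>0$ on a neighborhood of $\zeta$ in $\OO$.

For $\zeta'$ in this neighborhood, apply Lemma~\ref{lem:conc} with $\sqrt\eta\,r$ in place of $r$. Outside an event of probability at most $Jc_0^{-1}e^{-r^2/(4\eta)}$,
\[
\log Z(\zeta')\ge B(\gamma_i)-\kappa-\sqrt\eta\,r\qquad\text{for all }i\le J.
\]
Averaging over $i$ gives the same inequality for $\bar\gamma$. Thus, for large $r$,
\[
\bbP(Z(\zeta')\le e^{-r})\le\frac J{c_0}e^{-r^2/(4\eta)}+\exp\Big(-\frac{((1-\sqrt\eta)r-\kappa)^2}{2(\|\gamma^*\|+\eta)^2}\Big).
\]
Let $c<\inf_\cS\Mod/(2\Lambda^2)$. By \eqref{eq:dual}, if $\eta$ is small then the right side is at most $e^{-cr^2}$ for large $r$. Finitely many such neighborhoods cover $\cS$, so Proposition~\ref{prop:chain} gives \eqref{eq:sharp}.

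\emph{Step 3.} For the lower bound we combine a Cameron--Martin shift with a first moment estimate; compare \cite[Section~4]{Pu26}. In the linear case $u'=0$, and we may take $B=W$. Since $f\le(1\vee\|f\|_\infty)g$, Corollary~\ref{cor:pos} gives $u(\zeta)\le(1\vee\|f\|_\infty)Z(\zeta)$.

Let $\zeta\in\cS$ and $U^\gamma(\zeta)\ge1$. Put $\theta=(1+\varepsilon)r$, $R=R^{\theta\gamma/\Lambda}$ and $\dd\bbP'=R\,\dd\bbP$. By \eqref{eq:rep}, $\E'Z(\zeta)=w^{\theta\gamma}(\zeta)=o(e^{-r})$, so $\bbP'(Z(\zeta)\le e^{-r})\to1$. Under $\bbP'$, $\log R$ is Gaussian with mean $\ell=\theta^2\|\gamma\|^2/(2\Lambda^2)$. Therefore
\[
\bbP(Z(\zeta)\le e^{-r})\ge e^{-\ell}\,\bbP'\big(Z(\zeta)\le e^{-r},\ \log R\le\ell\big)\ge\big(\tfrac12-o(1)\big)e^{-\ell}.
\]
Let $r\to\infty$ and then $\varepsilon\downarrow0$, and optimize over $\gamma$ and $\zeta$. \qed

\subsection{Proof of Theorem~\ref{thm:cap}}
\emph{Step 1.} We prove $\Mod(t,x)\le\Capa/t$. We may assume that $\mathfrak e=1/\Capa>0$. Let $\psi^*$ be the element of least norm in the closure in $\tilde{\mathcal H}_K$ of $\{\psi\in\mathcal C_c^+:\int\psi\,\dd m=1\}$. Then $\|\psi^*\|_K^2=\mathfrak e$, and
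\begin{equation}\label{eq:equil}
\langle\psi^*,\psi\rangle_K\ge\mathfrak e\int\psi\,\dd m
\end{equation}
for $\psi\in\mathcal C_c^+$. By cutting off, \eqref{eq:equil} extends to continuous $\psi\ge0$ with $\|\psi\|_*<\infty$. This includes $P_{s/2}\chi$ for $\chi\in\mathcal C_c^+$. Let $\chi\to G_{s/2}(\cdot,z)$ in $L^1$. By \eqref{eq:smooth}, \eqref{eq:equil} holds for $\psi=G_s(\cdot,z)$.

For $\gamma=\psi^*\one_{[0,t]}$ it follows that
\[
\langle\gamma,\phi_\bz\rangle\ge\mathfrak e\,\tau_\bz,\qquad\tau_\bz:=\sum_{k=1}^n\int_0^\delta P_s^*1(z_k)\dd s\ge0 .
\]
By (A2), $\sup h^{-1}|P_s^*1-1|\to0$ as $s\downarrow0$. By \eqref{eq:size}, $\int h(z_k)\nu_n(\dd\bz)\le C_0^2h(x)$. Hence $\int|\tau_\bz-t|\,\dd\nu_n\to0$, and \eqref{eq:rep} gives $w^{\theta\gamma}(t,x)\le e^{-\theta\mathfrak et}P_t^*g(x)$ for $\theta>0$. So $\gamma/(\mathfrak et)$ is admissible in the definition of $\Mod(t,x)$, and its squared norm is $1/(\mathfrak et)$.

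\emph{Step 2.} From now on assume (V). If $m(A)>0$ and $\delta\le1$, then (V) shows that $\{P_\delta^*\one_A=0\}$ is $m$-null. By iteration, $P_s^*\chi>0$ almost everywhere for all $s>0$ and $\chi\in\mathcal C_c^+\setminus\{0\}$. Moreover $P_t^*\chi(x)=P_\varepsilon^*P_{t-\varepsilon}^*\chi(x)$, and $P_\varepsilon^*1(x)>0$ for small $\varepsilon$ by (A2). This proves (P).

Fix $(t,x)\in\OO=(0,\infty)\times\X$ and $\gamma\in\HH$ such that $U=U^\gamma$ satisfies $U(t,x)\ge1$. It remains to show that
\begin{equation}\label{eq:goal}
1\le\sqrt t\,\|\gamma\|\,\|\psi\|_K\qquad\text{for all }\psi\in\mathcal C_c^+\text{ with }\int\psi\,\dd m=1.
\end{equation}
Note that $U$ is Borel, and that its definition also gives $U(0,\cdot)=0$ on $\{g>0\}$.

\emph{Step 3.} We prove a restart inequality. Let $0\le s<s+\delta\le t$ and $c\in\R$. Suppose that $U(s,\cdot)\le c$ almost everywhere on a Borel set $A$, and that $\mu=P_\delta^*\one_A(y)>0$. Then
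\begin{align}
U(s+\delta,y)&\le c+\frac1\mu\int_0^\delta\big\langle\gamma_{s+r},\,G_{\delta-r}(\cdot,y)P_r^*\one_A\big\rangle_K\dd r\label{eq:restart1}\\
&\le c+C\|\gamma\one_{[s,s+\delta]}\|\sqrt{\delta^{1-\alpha}\log(2C_0^2/\mu^2)}.\label{eq:restart2}
\end{align}
Indeed, for $\varepsilon>0$ the sets
\[
A_k=\{z\in A:\ w^{\theta\gamma}(s,z)\ge e^{-\theta(c+\varepsilon)}\text{ for all integers }\theta\ge k\}
\]
increase to $A$ up to a null set. By \eqref{eq:CK}, $w^{\theta\gamma}(s+\cdot,\cdot)$ solves \eqref{eq:w} with potential $\theta\gamma_{s+\cdot}$ and initial value $w^{\theta\gamma}(s,\cdot)$. For integers $\theta\ge k$, this initial value is at least $e^{-\theta(c+\varepsilon)}\one_{A_k}$. Monotonicity and \eqref{eq:jensen} give \eqref{eq:restart1} for $A_k$ and $c+\varepsilon$, when $k$ is large. Let $k\to\infty$, using dominated convergence, and then $\varepsilon\downarrow0$. Inequality \eqref{eq:restart2} follows from \eqref{eq:energy}.

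\emph{Step 4.} We show that $U(s,\cdot)$ is $m$-almost everywhere constant for almost every $s\in(0,t)$. Take a compact set $E$ and $0<\eta\le m(E)/2$. Define measurable functions with values in $[-\infty,\infty]$ by
\begin{align*}
\underline U(s)&=\inf\{c\in\R:\ m(E\cap\{U(s,\cdot)\le c\})\ge\eta\},\\
\overline U(s)&=\sup\{c\in\R:\ m(E\cap\{U(s,\cdot)\ge c\})\ge\eta\}.
\end{align*}
Then $\underline U\le\overline U$. Let $c>\underline U(s)$ and $c'<\overline U(s+\delta)$. Apply (V) to $A=E\cap\{U(s,\cdot)\le c\}$ and $A'=E\cap\{U(s+\delta,\cdot)\ge c'\}$. It provides $y\in A'$ with $P_\delta^*\one_A(y)\ge e^{-M/\delta}/m(E)$. By \eqref{eq:restart2},
\[
c'\le c+C\delta^{-\alpha/2}\|\gamma\one_{[s,s+\delta]}\|,
\]
where $C$ does not depend on $s$ or $\delta\le1$. Since $\arctan$ is increasing and $1$-Lipschitz,
\[
\arctan\overline U(s+\delta)-\arctan\underline U(s)\le C\delta^{-\alpha/2}\|\gamma\one_{[s,s+\delta]}\|.
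\]
By Cauchy--Schwarz, $\int_0^{t-\delta}\|\gamma\one_{[s,s+\delta]}\|\dd s\le\sqrt{t\delta}\,\|\gamma\|$. Integrate in $s$ and let $\delta\downarrow0$. As $\alpha<1$, we obtain $\int_0^t(\arctan\overline U-\arctan\underline U)\dd s\le0$. So $\underline U=\overline U$ almost everywhere. Letting $E\uparrow\X$ and $\eta\downarrow0$ along sequences proves the claim.

\emph{Step 5.} Call the times found in Step 4 \emph{good}, and denote the constant by $U(s)<\infty$. Apply \eqref{eq:restart2} between a good time $s$ and $t$, with $A=\X$ and $y=x$. Since $U(t,x)\ge1$, this shows that $U(s)>-\infty$. Since $P_{t-s}^*1(x)\to1$, it also shows that $\liminf_{s\uparrow t}U(s)\ge1$ along good times.

Next apply \eqref{eq:restart2} between $0$ and $s$, with $A=\{g>0\}$. By (A2), $P_s^*\one_A\ge P_s^*g$ is bounded away from $0$ on a fixed ball for small $s$. Hence $\limsup_{s\downarrow0}U(s)\le0$ along good times.

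Finally, let $s$ and $s+\delta$ be good. Take $A=\X$ in \eqref{eq:restart1}, multiply by $\psi(y)P_\delta^*1(y)$, and integrate in $y$:
\begin{equation}\label{eq:step}
\big(U(s+\delta)-U(s)\big)\int\psi\,P_\delta^*1\,\dd m\le\int_0^\delta\|\gamma_{s+r}\|_K\,\|P_{\delta-r}\psi\cdot P_r^*1\|_K\,\dd r .
\end{equation}
Choose $\tilde\psi\in\mathcal C_c^+$ with $\tilde\psi\ge\psi+1$ on the support of $\psi$. By the Feller property there is $\varepsilon_0>0$ such that $P_\varepsilon\tilde\psi\ge\psi$ for $\varepsilon\le\varepsilon_0$. For such $\varepsilon$ we then have $P_\varepsilon\psi\le P_{\varepsilon_0}\tilde\psi$, and $\|P_{\varepsilon_0}\tilde\psi\|_*<\infty$ by \eqref{eq:smooth}. By dominated convergence,
\[
\|P_{\delta-r}\psi\cdot P_r^*1\|_K\to\|\psi\|_K\quad\text{and}\quad\int\psi\,P_\delta^*1\,\dd m\to1\qquad\text{as }0<r<\delta\to0.
\]
So \eqref{eq:step} gives $U(s+\delta)-U(s)\le(\|\psi\|_K+o(1))\int_s^{s+\delta}\|\gamma_r\|_K\dd r$, uniformly in $s$. Sum over a partition by good times, and let its mesh tend to $0$ and its endpoints tend to $0$ and $t$. We get $1\le\|\psi\|_K\int_0^t\|\gamma_r\|_K\dd r$, which implies \eqref{eq:goal}. \qed

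\appendix
\section{Proofs of the auxiliary results}

\subsection{Proof of Proposition~\ref{prop:sym}}
The use of analyticity to deduce positivity from irreducibility is classical. For symmetric diffusions, the exact small-time asymptotics between two fixed sets are due to Hino and Ram\'irez \cite{HR03}. We need a bound that is uniform in the sets and allows jumps, so we give a direct proof.

By symmetry and the Feller property, $(P_t)$ is a strongly continuous self-adjoint contraction semigroup on $L^2(m)$. Let $A,A'\subset E$ with $0<m(E)<\infty$. By the spectral theorem,
\[
F(\tau)=m(E)^{-1}\langle\one_{A'},P_\tau\one_A\rangle_{L^2}
\]
extends holomorphically to $\operatorname{Re}\tau>0$, with $|F|\le1$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:third}
F(\tau)\le2F(\delta)^{1/3}\qquad(\delta>0,\ \delta/2\le\tau\le\delta).
\end{equation}
Put $\varepsilon=\delta-\tau$ and $A_0=A\cap\{P_\varepsilon\one_A\le\eta\}$, where $\eta>0$. Then
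\[
\|P_\tau\one_{A_0}\|_{L^2}^2\le\|P_{\varepsilon/2}\one_{A_0}\|_{L^2}^2=\langle\one_{A_0},P_\varepsilon\one_{A_0}\rangle_{L^2}\le\eta\,m(E),
\]
while $\one_{A\setminus A_0}\le\eta^{-1}P_\varepsilon\one_A$. Hence $F(\tau)\le\sqrt\eta+\eta^{-1}F(\delta)$. Let $\eta\to F(\delta)^{2/3}$.

\emph{Step 2.} We claim that, with an absolute constant $c>0$,
\begin{equation}\label{eq:two}
F(2)\le\big(2F(\delta)^{1/3}\big)^{c\delta}\qquad(0<\delta\le1).
\end{equation}
The function $\omega(\tau)=\int_{1/2}^1\log\big|\frac{\tau+s}{\tau-s}\big|\dd s$ is bounded and continuous on $\operatorname{Re}\tau\ge0$, and harmonic off $[1/2,1]$. It vanishes on the imaginary axis and at infinity. Also $\omega(\tau)\ge3/(4\tau)$ for real $\tau>1$.

We may assume $2F(\delta)^{1/3}<1$; take any $\epsilon$ strictly between these two numbers. The function
\[
\log|F(\delta\tau)|+\log(1/\epsilon)\,\omega(\tau)/\sup\omega
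\]
is subharmonic on the half-plane slit along $[1/2,1]$. By \eqref{eq:third} and $|F|\le1$, its upper limits at the boundary are non-positive. The maximum principle at $\tau=2/\delta$ gives $F(2)\le\epsilon^{c\delta}$, and \eqref{eq:two} follows.

\emph{Step 3.} Assume (P), and let $m(A)>0$. The function $P_1\one_A$ is continuous by (A3). It is not zero, since $\int\chi P_1\one_A\,\dd m=\int_AP_1\chi\,\dd m>0$ for $\chi\in\mathcal C_c^+\setminus\{0\}$. By (P), $P_2\one_A>0$ everywhere. Thus $G_2>0$ almost everywhere on $\X^2$.

Given a compact $E$ and $\eta>0$, choose $c_1>0$ so that $E^2\cap\{G_2<c_1\}$ has measure at most $\eta^2/2$. Then $F(2)\ge c_1\eta^2/(2m(E))$ for all $A,A'\subset E$ of measure at least $\eta$. Now \eqref{eq:two} gives (V).

\emph{Step 4.} Let $\X$ be connected, and let $A$ be non-empty, open and relatively compact. The set
\[
O=\{x:\ P_t\one_A(x)>0\text{ for some rational }t>0\}
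\]
is open and contains $A$. For rational $s>0$, \eqref{eq:CK} shows that $P_s\one_O=0$ on $O^c$. By symmetry, $\int_OP_s\one_{O^c}\dd m=0$. By continuity and full support, $P_s\one_{O^c}=0$ on $\overline O$. A boundary point $x$ of $O$ would therefore satisfy $P_s1(x)=0$ for all rational $s>0$, contrary to (A2). Hence $O=\X$.

Suppose that $P_\tau\one_A$ vanishes on a set $A'$ of finite positive measure. Then $F=0$ on $[\tau/2,\tau]$ by \eqref{eq:third}, so $F\equiv0$. This contradicts $O=\X$. Thus $P_\tau\one_A>0$ almost everywhere for every $\tau>0$. Since $P_t\one_A(x)=P_\varepsilon P_{t-\varepsilon}\one_A(x)$ and $P_\varepsilon1(x)>0$ for small $\varepsilon$, (P) follows. \qed

\subsection{Proofs of Lemmas~\ref{lem:lin} and~\ref{lem:kahane}}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Use the norm $\sup_{t,x}e^{-\kappa t}h(x)^{-\lambda}\|v(t,x)\|_p$. By \eqref{eq:size} and \eqref{eq:BDG}, the last term of \eqref{eq:lin} defines a linear operator whose norm is at most
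\[
C\Big(p\int_0^\infty e^{-2\kappa s}s^{-\alpha}\dd s\Big)^{1/2}\le C'(p\kappa^{\alpha-1})^{1/2}.
\]
This is at most $1/2$ for $\kappa=C''p^{1/(1-\alpha)}$. Picard iteration, with predictable versions chosen as in the proof of \cite[Lemma~3.3]{FSY26}, gives existence, uniqueness and the moment bound. For \eqref{eq:holder}, apply \eqref{eq:L1} to $P_t^*\chi$. For the $N$-integral, combine the first inequality of \eqref{eq:BDG} with \eqref{eq:incr} and the moment bound for $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kahane}]
By mollification, we may assume that $\Phi$ is smooth, with bounded first and second derivatives. Let $\hat\E$ denote expectation over $B$ alone. For $y\in(0,\infty)^J$ put
\[
R_i(s)=\exp\Big(\Lambda B(\phi_i\one_{(s,t]})-\tfrac12\Lambda^2\|\phi_i\one_{(s,t]}\|^2\Big),\qquad H(s,y)=\hat\E\,\Phi\Big(\sum_iy_iR_i(s)\Big).
\]
The first two $y$-derivatives of $H$ are jointly continuous, and $\partial_{ij}H=\hat\E[\Phi''(\sum_ky_kR_k)R_iR_j]$. It\^o's formula in reversed time shows that $H$ is absolutely continuous in $s$, with
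\[
\partial_sH=-\frac{\Lambda^2}2\sum_{i,j}y_iy_j\langle\phi_i(s),\phi_j(s)\rangle_K\,\partial_{ij}H .
\]
Let $X_s^i=c_i\exp(M_s^i-\frac12[M^i]_s)$ and $\Theta_s=\sum_iX_s^iR_i(s)\phi_i(s)$. By It\^o's formula, the drift of $H(s,X_s)$ is
\[
\frac12\hat\E\Big[\Phi''\Big(\sum_kX_s^kR_k(s)\Big)\Big(\langle Q(a_s\Theta_s),a_s\Theta_s\rangle_K-\Lambda^2\|\Theta_s\|_K^2\Big)\Big]\dd s .
\]
The function $\Theta_s$ is non-negative, so $\|a_s\Theta_s\|_K\le L\|\Theta_s\|_K$. Since $\Lambda^2\ge L^2\|Q\|$, the drift is non-positive. Thus $H(s,X_s)$ is a non-negative local supermartingale, and $\E H(t,X_t)\le H(0,X_0)$. This is the claimed inequality.
\end{proof}

\end{document}
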